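# Optimal divisibility of coefficients of weakly holomorphic modular forms in every weight and at every prime

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Write an even integer as $\kappa=12\ell(\kappa)+\kappa'$ with $\kappa'\in\{0,4,6,8,10,14\}$. The weakly holomorphic modular forms of weight $\kappa$ on $\mathrm{SL}_2(\mathbb Z)$ have the canonical basis
$$f_{\kappa,m}=q^{-m}+\sum_{n>\ell(\kappa)}a_\kappa(m,n)q^n\qquad(m\ge-\ell(\kappa)).$$
The coefficients are integers and satisfy the duality $a_\kappa(m,n)=-a_{2-\kappa}(n,m)$ of Duke and Jenkins [DuJ].

Throughout, $k\ge4$ is even, $\ell=\ell(k)=\dim S_k$, $p$ is a prime, and $v=v_p$. In the statements of this section, $m>0$ and $n>\ell$. By duality, each statement is also one about weight $2-k$.

### Known results

Doud and Jenkins [DJ] treated $k\in\{4,6,8,10,14\}$, the weights with $\ell=0$. For $p\in\{2,3,5\}$ they proved
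$$v(a_k(m,n))\ge\begin{cases}\epsilon_{k,p}&\text{if }v(m)>v(n),\\ \epsilon_{k,p}+(k-1)(v(n)-v(m))&\text{if }v(n)>v(m).\end{cases}\tag{1}$$
In the five weights, $\epsilon_{k,2}=7,7,8,8,7$ and $\epsilon_{k,3}=2,3,3,2,3$, while $\epsilon_{k,5}=1$. The account in [DJL] credits them with $p=7$ as well.

Doud, Jenkins and Lopez [DJL] treated $p=2$ and $k=12,16,18,20,22,26$. For $v(m)>v(n)$ they obtained the exponents $7,9,9,7,7,8$, and $15$ or $16$ when $n$ is odd. For $v(n)>v(m)$ they obtained linear growth. Both papers use computer calculations in each weight.

In weight $0$, and dually in weight $2$, the congruences of Lehner, Kolberg, Aas and Atkin for $j$ were extended to the whole basis by Griffin [G] for $p\le7$ and by Kang [K] for $p=11$. I know of no version of (1) in the remaining weights.

### New results

For even $h\neq0$, put $\nu(h)=v(2ph)$ if $(p-1)\mid h$, and $\nu(h)=0$ otherwise. For $d\geq 1$, define $\lambda(d)$ and $\lambda'(d)$ by this table.

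| $p$ | $2$ | $3$ | $5$ | $7$ | $11$ | $\ge13$ |
|---|---|---|---|---|---|---|
| $\lambda(d)$ | $3d+8$ | $2d+3$ | $d+1$ | $d$ | $d$ | $0$ |
| $\lambda'(d)$ | $3d+7$ | $2d+3$ | $d+1$ | $d$ | | |

Let $v^*(n)=\max\{v(n),v(1),\dots,v(\ell)\}$. This is just $v(n)$ when $p>\ell$.

**Theorem 1.** *Let $k\ge4$ be even, let $p$ be any prime, and let $d\ge1$. Put $\delta=1$ if $\nu(k)\ge\nu(k-2)$, and $\delta=0$ otherwise. If $v(m)\ge v^*(n)+d$, then*
$$v(a_k(m,n))\ \ge\ \varepsilon_{k,p}(d):=\min\{\nu(k)+\nu(k-2),\ \lambda(d)+\delta d\}.$$
*For $d=1$ and every $k$ and $p$, equality holds for some such pair $(m,n)$. If $p\le11$, the same is true for every $d$.*

For $d=1$ the hypothesis says that $v(m)>v(n)$ and $p^{v(m)}>\dim S_k$. The optimal constants $\varepsilon_{k,p}(1)$ are as follows.

| $p$ | $\varepsilon_{k,p}(1)$ |
|---|---|
| $2$ | $v(16k(k-2))$, capped at $12$ if $4$ divides $k$ and at $11$ otherwise |
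| $3$ | $v(9k(k-2))$, capped at $6$ if $3$ divides $k$ and at $5$ otherwise |
| $5$ | $\min(1+v(k),3)$ if $4$ divides $k$; otherwise $\min(1+v(k-2),2)$ |
| $7,11$ | $\min(1+v(k),2)$ if $p-1$ divides $k$; $1$ if $p-1$ divides $k-2$; otherwise $0$ |
| $\ge13$ | $1$ if $p-1$ divides $k$; otherwise $0$ |

This one formula gives all fifteen constants of [DJ] and the constants $7,9,9,7,7,8$ of [DJL], and shows that they are optimal.

The condition $p^{v(m)}>\ell$ cannot in general be weakened to $p^{v(m)}\ge\ell$ (see §4). Without it, the following remains true.

**Theorem 2.** *For all $k$ and $p$,*
$$v(a_k(m,n))\ge\begin{cases}\nu(\gcd(k,12))&\text{if }v(m)>v(n),\\ \nu(\gcd(k-2,12))&\text{if }v(n)>v(m).\end{cases}$$

The next theorem extends the growth in the second line of (1) to all weights.

**Theorem 3.**

(a) *Let $\ell\ge1$ and let $p$ be any prime. Let $s$ be the least valuation of a root of $\det(X^2-T_pX+p^{k-1}\mid S_k)$. If $v(n)>v(m)$, then*
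$$v(a_k(m,n))\ge s\,(v(n)-v(m)-2\ell).$$
*The rate $s$ is optimal: if $s'>s$, then for some $m$ the numbers $v(a_k(m,n))-s'v(n)$ are unbounded below.*

(b) *Let $p\le7$ and $d\ge1$. In every weight $k\geq4$, if $v(n)\ge d+\max\{v(m),\log_pk\}$, then $v(a_k(m,n))\ge\lambda'(d)$.*

For $p\le 7$ we can also identify the leading term in Theorem 1. Let $\zeta^*$ be the $p$-adic zeta function in Serre's normalization [S1, §1.6], and put $\sigma^*_r(m)=\sum_{t\mid m,\ p\nmid t}t^r$.

**Theorem 4.** *Let $p\le7$ and $d\ge1$. If $v(m)\ge v^*(n)+d$, then*
$$a_k(m,n)\equiv\frac{2\,\sigma^*_{1-k}(m)}{\zeta^*(k-1)}\;a_k(0,n)\pmod{p^{\lambda'(d)}}.$$

In the original five weights, we obtain the optimal form of (1) at every prime. We also find all cases of equality for $p=2,3,5$.

**Corollary 5.** *Put*
$$N_4=2^73^25,\qquad N_6=N_{14}=2^73^35\cdot7,\qquad N_8=2^83^35\cdot7,\qquad N_{10}=2^83^25\cdot11 .$$
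*For $k\in\{4,6,8,10,14\}$ and every prime $p$, (1) holds with $\epsilon_{k,p}=v(N_k)$, and neither line holds with a larger constant. For $p\le5$ and $v(m)\ne v(n)$, equality holds in (1) if and only if $p\nmid\sigma_{k-1}(m)\sigma_{k-1}(n)$.*

No machine computation is used. In the six weights with $\ell=1$, some $2$-adic bounds of [DJL] (for odd $n$, and for $v(n)>v(m)$) are stronger than the general bounds above and are not superseded.

**Sources of the methods.** Changing the weight by an Eisenstein series congruent to $1$ is a standard device; see [JMO, DeJ] for related reductions to weight $2$ modulo $p$. The recurrence in §5 is a congruence of Atkin–Swinnerton-Dyer type, as studied for weakly holomorphic forms by Kazalicki and Scholl [KS]. Lemma 10 is a version, uniform in the weight, of estimates going back to Watson and Lehner and familiar for overconvergent forms (compare [BC]).

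## 2. Preliminaries

Let $\mathcal O=\mathbb Z_{(p)}$. Let
$$W_\kappa=\Delta^{\ell(\kappa)}E_{\kappa'}\,\mathcal O[j]\qquad(E_0=1)$$
be the module of weakly holomorphic forms of weight $\kappa$ with coefficients in $\mathcal O$. Write $F[i]$ for the coefficient of $q^i$ in $F$, and put $v(F)=\inf_i v(F[i])$. We use the operators
$$UF=\sum F[pi]q^i,\qquad VF=F(q^p),\qquad \theta=q\,\frac{d}{dq}.$$
They satisfy $U(F\cdot VG)=G\cdot UF$.

Since $\ell(2-k)=-\ell-1$, duality gives
$$f_{2-k,n}=q^{-n}-\sum_{m\ge-\ell}a_k(m,n)q^m.\tag{2}$$
In particular, $U^tf_{2-k,n}$ has no pole at $q=0$ when $t>v^*(n)$.

We use the following known facts.

**(F1)** (von Staudt.) If $h\ge4$ is even and $(p-1)\mid h$, then $E_h=1+A_h\sum\sigma_{h-1}(n)q^n$ with $v(A_h)=\nu(h)$.

**(F2)** Write $j=\sum c(M)q^M$. If $M>0$ and $p^d\mid M$, then $v(c(M))\ge\lambda(d)$ [L, A]. For $p\le11$ one has $v(c(p^d))=\lambda(d)$. This follows from congruences of Kolberg and Aas for $p\le 7$ (see [G, Theorem 2.1]), and is in [A, p. 22] for $p=11$.

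**(F3)** [S1, Théorèmes 1, 1′ and 10.] A holomorphic form on $\Gamma_0(p)$ with rational coefficients is a $p$-adic modular form of the same weight. If $p$-adic modular forms $f,g$ have distinct even integer weights $h,h'$ and $v(f)=0$, then $v(f-g)\le\nu(h-h')$.

**(F4)** [S1, §§1.6, 2.3.] For even $\kappa\ne0$, the series $\frac12\zeta^*(1-\kappa)+\sum\sigma^*_{\kappa-1}(n)q^n$ is a $p$-adic modular form of weight $\kappa$. If $p\le7$, then $U^tg\to0$ for every $p$-adic modular form $g$ with zero constant term.

**Lemma 6.** *Let $\kappa\ne0$, $t\ge0$ and $F\in W_\kappa$, with $F[0]\ne0$. Then $v(U^tF-F[0])\le v(F[0])+\nu(\kappa)$.*

*Proof.* The form $U^tF$ is weakly holomorphic on $\Gamma_0(p)$, so $\Delta^NU^tF$ is holomorphic for large $N$. Apply (F3) to $\Delta^N$ and $\Delta^NU^tF/F[0]$. ∎

The next lemma is essentially due to Serre [S2, (6.16)].

**Lemma 7.** *If $p\ge13$, there is $M>0$ with $v(M)=1$ and $p\nmid c(M)$.*

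*Proof.* We use the filtration of modular forms mod $p$ [SD]. It is smaller than the weight exactly when the form is divisible by $E_{p-1}$ in $\mathbb F_p[E_4,E_6]$. When the filtration is prime to $p$, the operator $\theta$ raises it by exactly $p+1$.

Modulo $p$, the polynomial $E_{p-1}$ is squarefree, prime to $\Delta$, and of weight greater than $10$. So $g=\Delta^p\theta j=-E_4^2E_6\Delta^{p-1}$ has filtration $12p+2$. Hence $\theta^{p-2}g\equiv\Delta^p(j-VUj)$ has filtration $12p+2+(p-2)(p+1)>12p$. It follows that $Uj$ is not constant mod $p$.

Now $Uj\equiv T_p(jE_{p-1})$ has no pole, so it is the reduction of a holomorphic form of weight $p-1$. Being nonconstant, it has filtration $p-1$. Thus $\theta Uj\not\equiv0$, which is the claim. ∎

For $i>0$ we have $f_{0,i}=i\,T_i(j-744)$ and $f_{2,i}=-\theta f_{0,i}/i$. Thus for $m>0$,
$$a_0(i,m)=\sum_{t\mid(i,m)}\frac it\,c\!\left(\frac{im}{t^2}\right),\qquad a_2(i,m)=-\frac mi\,a_0(i,m).\tag{3}$$
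By (F2), for $h\in\{0,2\}$ and $d\ge1$,
$$v(m)\ge v(i)+d\quad\Longrightarrow\quad v(a_h(i,m))\ge\lambda(d)+hd/2.\tag{4}$$

In the sum for $a_0(i,pm)$, the terms with $p\mid t$ add up to $a_0(i/p,m)$. The other terms are divisible by $p^{\lambda(1)}$. So, reading $f_{0,i/p}$ as $0$ when $p\nmid i$,
$$Uf_{0,i}\equiv f_{0,i/p}\pmod{p^{\lambda(1)}}.\tag{5}$$

Finally, put $e=v(24)$. Thus $e=3,1,0$ for $p=2$, $p=3$, $p\ge5$ respectively. One checks from the definition that
$$\min\{\nu(k),\nu(k-2)\}=\nu(2)=e .$$

## 3. Proof of Theorem 1

Put $h=2\delta$. Multiplying by an Eisenstein series moves weight $2-k$ to weight $h$ modulo $p^{\max(\nu(k),\nu(k-2))}$. The key point is that, for the coefficients we need, the maximum can be replaced by the sum.

**Proposition 8.** *Let $F\in W_{2-k}$ and $t\ge1$, and suppose $U^tF\in\mathcal O[[q]]$. Then for every $m>0$ divisible by $p^t$,*
$$F[m]\equiv\sum_{i>0}F[-i]\,a_h(i,m)\pmod{p^{\nu(k)+\nu(k-2)}}.$$

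*Proof.* We may assume that the modulus is not $1$. Put $r=k-2+h$ and $\nu=\nu(r)$. By the choice of $\delta$, we have $r\ge4$, $\nu>0$ and $\nu(k)+\nu(k-2)=\nu+e$.

Write $E_r=1+A_rS$ with $S=\sum\sigma_{r-1}(n)q^n$. The form $H=E_rF$ lies in $W_h$, so
$$F+A_rFS=H=H[0]+\sum_{i>0}H[-i]f_{h,i},\qquad H\equiv F\pmod{p^\nu}.\tag{6}$$
(Here $H[0]=0$ if $h=2$.) For $p\ge5$ we have $e=0$, and the proof is complete.

Now let $p\le3$. Since $E_4\equiv E_6\equiv1$ and $j\equiv\Delta^{-1}$ modulo $24$, we have
$$\mathcal A:=W_0+p^e\mathcal O((q))=\mathcal O[\Delta^{-1}]+p^e\mathcal O((q)),$$
$$\mathcal A_0:=\Delta^{-1}\mathcal A=W_2+p^e\mathcal O((q)).$$
Forms in $W_2$ have zero constant term, and $\mathcal A=\mathcal O+\mathcal A_0$. So $\mathcal A_0$ consists of the elements of $\mathcal A$ whose constant term is divisible by $p^e$. By (5), $U$ preserves $\mathcal A$, and hence also $\mathcal A_0$. An element of $\mathcal A$ with no pole is constant mod $p^e$.

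Since $\ell(2-k)<0$, we have $F\in\mathcal A_0$. Therefore $\Delta\,U^uF\in\mathcal A$ for all $u\ge0$. Also $U^tF\equiv0\pmod{p^e}$, because $U^tF$ lies in $\mathcal A_0$ and has no pole.

The classical congruences for Ramanujan's function [SD] give, modulo $p^e$, that $\tau(n)\equiv\sigma_1(n)$ if $p\nmid n$ and $\tau(n)\equiv0$ if $p\mid n$. As $r-1$ is odd and at least $3$, this says that $S-VS\equiv\Delta\pmod{p^e}$. Hence $S\equiv V^tS+\sum_{u=0}^{t-1}V^u\Delta$, and
$$U^t(FS)\equiv S\cdot U^tF+\sum_{u=0}^{t-1}U^{t-u}(\Delta\,U^uF)\pmod{p^e}.$$
Thus $U^t(FS)\in\mathcal A$.

By (6), with sums over $i>0$,
$$U^t\Big(F-H[0]-\sum_{p^t\nmid i}H[-i]f_{h,i}\Big)=\sum_{p^t\mid i}H[-i]\,U^tf_{h,i}-A_r\,U^t(FS).$$
If $p^t\mid i$, then $H[-i]\equiv F[-i]=0\pmod{p^\nu}$. So the right side lies in $p^\nu\mathcal A$. The left side has no pole, so it is constant mod $p^{\nu+e}$. This gives
$$F[m]\equiv\sum_{p^t\nmid i}H[-i]\,a_h(i,m)\pmod{p^{\nu+e}}.$$
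By (4), each $a_h(i,m)$ here is divisible by $p^e$. We may therefore replace $H[-i]$ by $F[-i]$. ∎

**The lower bound.** Put $\mu(d)=\lambda(d)+\delta d$. Apply Proposition 8 to the form (2) with $t=v^*(n)+1$. For $v(m)>v^*(n)$ we get
$$a_k(m,n)\equiv-a_h(n,m)+\sum_{i=1}^{\ell}a_k(-i,n)\,a_h(i,m)\pmod{p^{\nu(k)+\nu(k-2)}}.\tag{7}$$
If $v(m)\ge v^*(n)+d$, then every term on the right has valuation at least $\mu(d)$, by (4). This proves the inequality.

**Optimality.** Lemma 6, applied to $f_{k,0}$ with $t=0$, gives $n_0>\ell$ with $v(a_k(0,n_0))\le\nu(k)$. Put $F=f_{2-k,n_0}$, so that $v(F[0])\le\nu(k)$. There are three cases.

*Case 1: $\nu(k)+\nu(k-2)\le\mu(d)$.* Apply Lemma 6 to $F$ with $t=v^*(n_0)+d$. Since $U^tF$ has no pole, there is $m>0$ with $p^t\mid m$ and $v(a_k(m,n_0))\le\nu(k)+\nu(k-2)$.

*Case 2: $\mu(d)<\nu(k)+\nu(k-2)$, and either $p\le11$, or $p\ge13$ and $d=\delta=1$.* By (F2) or Lemma 7, there is $M$ with $v(M)=d$ and $v(c(M))=\lambda(d)$. Choose $b$ with $p^b>\ell$, and put $n=p^b$ and $m=p^bM$. By (3),
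$$a_0(n,m)=\sum_{u=0}^bp^uc(p^{2u}M),$$
which has valuation exactly $\lambda(d)$. So $v(a_h(n,m))=\mu(d)$. For $1\le i\le\ell$, (4) gives $v(a_h(i,m))\ge\mu(d+1)>\mu(d)$. By (7), $v(a_k(m,n))=\mu(d)$.

*Case 3: $p\ge13$, $d=1$ and $\delta=0$.* Here $\varepsilon_{k,p}(1)=0$. Also $\nu(k)=0$, so $F[0]$ is a unit. Suppose the bound is never attained. Then
$$U^uf_{2-k,n}\text{ is constant mod }p\text{ whenever }u>v^*(n).\tag{8}$$
Put $t=v^*(n_0)+1$ and $F'=Fj^{p^t}\in W_{2-k}$. Since $j^{p^t}\equiv V^tj\pmod p$, (8) gives
$$U^{t+1}F'\equiv U(j\cdot U^tF)\equiv F[0]\,Uj\pmod p.$$
The right side has no pole. So in the expansion $F'=\sum_{n>\ell}F'[-n]f_{2-k,n}$, only terms with $v(n)\le t$ survive mod $p$. These have $v^*(n)\le t$, so by (8), $U^{t+1}F'$ is constant mod $p$. Then $Uj$ is constant mod $p$, contrary to Lemma 7. ∎

## 4. Proof of Theorem 2, and an example

Let $\kappa$ be any even integer, and suppose $t=\nu(\gcd(\kappa,12))>0$. Work modulo $p^t$. By (F1), $E_{\kappa'}\equiv E_{12}\equiv1$. Since $j-E_{12}/\Delta$ is a constant, $W_\kappa$ reduces to $\mathcal R_{\ell(\kappa)}$, where
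$$\mathcal R_L=\Delta^L\,(\mathbb Z/p^t)[\Delta^{-1}].$$
Raising $1-q^{pn}\equiv(1-q^n)^p\pmod p$ to the $24$th power gives $V\Delta\equiv\Delta^p\pmod{p^{1+e}}$. Note that $t\le1+e$.

For $m\ge-L$, let $\phi_{L,m}$ be the unique element of $\mathcal R_L$ of the form $q^{-m}+O(q^{L+1})$. Suppose $p^u\mid m$, and put $L'=\lfloor L/p^u\rfloor$. Since $p^uL'\le L<p^u(L'+1)$, the series $V^u\phi_{L',m/p^u}$ lies in $\mathcal R_L$ and has the form $q^{-m}+O(q^{L+1})$. It therefore equals $\phi_{L,m}$.

Taking $L=\ell(\kappa)$ shows that $f_{\kappa,m}$ is a series in $q^{p^u}$ modulo $p^t$. The choice $\kappa=k$ gives the first bound of Theorem 2. The choice $\kappa=2-k$ and duality give the second. ∎

**Example.** Let $p=2$ and $k=24$, so that $\ell=2$ and $\varepsilon_{24,2}(1)=8$. We have $f_{-22,3}=-\Delta^{-2}\theta j$.

By Theorem 1 for $k=14$, the even part of $\Delta^{-1}$ is congruent to $24$ mod $2^7$. So the odd part of $\Delta^{-2}$ is congruent to $16\Delta^{-1}$ mod $32$. The series $\theta j$ is odd mod $32$ and congruent to $\Delta^{-1}$ mod $2$. Hence the even part of $f_{-22,3}$ is congruent to
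$$16\Delta^{-2}\equiv16(q^{-2}+q^{14}+\cdots)\pmod{32}.$$
Thus $v_2(a_{24}(14,3))=4$. So the conclusion of Theorem 1 can fail when $p^{v(m)}=\ell$, and here the bound of Theorem 2 is attained.

## 5. Proof of Theorem 3(a)

**The bound.** Note that $0\le s\le(k-1)/2$. Put $\alpha=v(m)$, $\beta=v(n)$, and
$$F_t=T_{p^t}f_{k,m}=\sum_{i=0}^tp^{i(k-1)}V^iU^{t-i}f_{k,m}\in W_k .$$
Then $F_{t+1}=T_pF_t-p^{k-1}F_{t-1}$ and $a_k(m,n)=F_\beta[n/p^\beta]$.

Let $\pi H=\sum_{i=1}^\ell H[i]f_{k,-i}$. This is a projection of $W_k$ onto the module $\mathcal S$ of cusp forms over $\mathcal O$. Put $g_t=\pi F_t$.

For $t>\alpha$, the form $F_t$ has zero constant term and principal part divisible by $p^{(t-\alpha)(k-1)}$. Therefore
$$F_t\equiv g_t\quad\text{and}\quad g_{t+1}\equiv T_pg_t-p^{k-1}g_{t-1}\pmod{p^{(t-\alpha)(k-1)}}.$$
Define $D$ on $\mathcal S^2$ by $D(x,y)=(T_px-p^{k-1}y,\ x)$, and put $y_t=(g_t,g_{t-1})$. For suitable $z_t\in\mathcal S^2$,
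$$y_\beta=D^{\beta-\alpha-1}y_{\alpha+1}+\sum_{t=\alpha+1}^{\beta-1}p^{(t-\alpha)(k-1)}D^{\beta-1-t}z_t .$$

The $2\ell$ eigenvalues of $D$ have valuation at least $s$. By Cayley–Hamilton and induction on $r$, the entries of $D^r$ have valuation at least $s(r-2\ell+1)$. Hence $g_\beta$, and so also $F_\beta$, has valuation at least $s(\beta-\alpha-2\ell)$.

**Optimality.** We may assume $s<s'\le k-1$. Let $\mathcal X$ be the space of $H\in W_k\otimes\mathbb Q$ for which $v(H[n])-s'v(n)$ is bounded below on $n>0$. Suppose $\mathcal X$ contains every $f_{k,m}$ with $m>0$.

By Bol's identity, $\theta^{k-1}$ maps $W_{2-k}$ into $W_k$, and its image clearly lies in $\mathcal X$. Subtracting principal parts, we find that $\mathcal X$ contains the cusp forms
$$\pi\theta^{k-1}f_{2-k,n}=-\sum_{i=1}^\ell i^{k-1}a_k(i,n)f_{k,-i}\qquad(n>\ell).$$

These span $\mathcal S\otimes\mathbb Q$. Otherwise the matrix $(a_k(i,n))_{1\le i\le\ell<n}$ would have rank less than $\ell$. A nonzero combination $f$ of $f_{k,1},\dots,f_{k,\ell}$ would then be a nonconstant polynomial in $q^{-1}$. This contradicts $f(-1/\tau)=\tau^kf(\tau)$ as $\tau\to i\infty$.

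Consequently every normalized eigenform $g\in S_k$ satisfies $v(g[p^t])\ge s't-C$ for some constant $C$. But for some $g$, the series
$$\sum_t g[p^t]X^t=(1-g[p]X+p^{k-1}X^2)^{-1}$$
has a pole at a point with $v(X)=-s$. The bound would make the series converge there, a contradiction. ∎

## 6. Proofs of Theorems 3(b) and 4

### A basis in level $p$

Let $p\le7$, and put
$$\gamma=\frac{12}{p^2-1},\qquad\Phi=\Big(\frac{\eta(p\tau)}{\eta(\tau)}\Big)^{24/(p-1)},\qquad T=\frac\Delta\Phi .$$
The function $\Phi$ is a Hauptmodul for $\Gamma_0(p)$, with its zero at $\infty$ and its pole at $0$. It satisfies
$$\Phi(-1/p\tau)=p^{-(p+1)\gamma}/\Phi(\tau).$$
The weight $12$ form $T$ vanishes only at the cusp $0$, and $T\equiv1\pmod p$.

Classically $j=P(\Phi)/\Phi$, where $P(X)=\sum_{i=0}^{p+1} P_iX^i$ is given by
$$\begin{array}{ll}
p=2:&(1+2^8X)^3,\\
p=3:&(1+3^3X)(1+3^5X)^3,\\
p=5:&(1+2\cdot5^3X+5^5X^2)^3,\\
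p=7:&1728X+(1-10\cdot7^2X-9\cdot7^4X^2-2\cdot7^6X^3-7^7X^4)^2 .
\end{array}$$
Here $p\gamma=8,\frac92,\frac52,\frac74$ respectively. By inspection,
$$v(P_i)\ge p\gamma i\quad\text{for }i\ne1,\qquad\text{with equality for }i=0,\ p+1.\tag{9}$$

For real $\rho$, define the Gauss valuation $w_\rho(\sum x_iX^i)=\min_i(v(x_i)-\rho i)$ on Laurent polynomials. It is additive on products.

The weakly holomorphic forms of weight $\kappa$ on $\Gamma_0(p)$ with rational coefficients form a $U$-stable module over the principal ideal domain $\mathbb Q[\Phi^{\pm1}]$. Multiplication by a nonzero form of weight $-\kappa$ identifies this module with a nonzero ideal. So it has a generator $G$, which we normalize to be $1+O(q)$.

For a form $g=G\sum x_i\Phi^i$ in this module, put
$$N(g)=\min_i\,(v(x_i)-\gamma i),\qquad g_+=G\sum_{i\ge1}x_i\Phi^i .$$

**Lemma 9.** *We have $G\in1+q\mathcal O[[q]]$. Every $F\in W_\kappa$ satisfies $N(F)\ge-\gamma\kappa/12$. If $p\le3$, it satisfies $N(F)\ge-\gamma\ell(\kappa)$.*

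*Proof.* Write $G^{12}=T^\kappa Q(\Phi)$ and $\Delta^{\ell(\kappa)}E_{\kappa'}=G\,\Phi^{\ell(\kappa)}B(\Phi)$. Then $Q$ and $B$ are polynomials with constant term $1$. If $E_{\kappa'}=E_4^aE_6^b$, taking twelfth powers gives
$$QB^{12}=P^{4a}(P-1728X)^{6b}.$$
Since $w_\rho(Q)\le0$, it follows that
$$12\,w_\rho(B)\ge4a\,w_\rho(P)+6b\,w_\rho(P-1728X).$$

Taking $\rho=0$ shows that $B$, and hence $G$, has coefficients in $\mathcal O$.

For $\rho=\gamma$, both valuations on the right are at least $-\gamma$, and both are $0$ if $p\le3$. So $w_\gamma(B)\ge-\gamma\kappa'/12$, and $w_\gamma(B)\ge0$ if $p\le3$. Finally $w_\gamma(P/X)\ge0$, so multiplication by an element of $\mathcal O[j]$ does not decrease $N$. ∎

Thus $g$ has $q$-expansion coefficients in $\mathcal O$ if and only if all $x_i\in\mathcal O$. We call such forms *integral*.

**Lemma 10.** *For $i\in\mathbb Z$, write $U(G\Phi^i)=G\sum_ru_{ir}\Phi^r$. Then, in every weight, $v(u_{ir})\ge\gamma(pr-i)-1$.*

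*Proof.* Put $\tau_t=(\tau+t)/p$ for $0\le t<p$. Let $w$ be the valuation $w_{p\gamma}$ on $\mathbb Q(\Phi)$. Extend it to a field of functions containing all $\Phi(\tau_t)$ and $G(\tau_t)/G(\tau)$.

By (9), the element $P_1-j=-\sum_{i\ne1}P_i\Phi^{i-1}$ has valuation at least $p\gamma$. So the Newton polygon of $P(Y)-jY$ is a single segment, and all its roots have valuation $-p\gamma$. One root is
$$\Phi\big(-1/(\tau+t)\big)=p^{-(p+1)\gamma}/\Phi(\tau_t).$$
Hence $w(\Phi(\tau_t))=-\gamma$.

Since $\Phi(\tau_t)^{p-1}=\Delta(\tau)/\Delta(\tau_t)$, we have $T(\tau_t)/T(\tau)=\Phi(\tau)/\Phi(\tau_t)^p$. This has valuation $0$. The polynomial $Q$ of Lemma 9 satisfies
$$w\big(Q(\Phi(\tau_t))\big)\ge w_\gamma(Q)\ge w_{p\gamma}(Q)=w(Q(\Phi)).$$
From $G^{12}=T^\kappa Q(\Phi)$ we conclude that $w(G(\tau_t)/G(\tau))\ge0$. Therefore
$$\sum_ru_{ir}\Phi^r=\frac1p\sum_{t=0}^{p-1}\frac{G(\tau_t)}{G(\tau)}\,\Phi(\tau_t)^i$$
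has valuation at least $-1-\gamma i$, which is the claim. ∎

### Two lattices

Let $g$ be integral, and write $Ug=G\sum x'_r\Phi^r$. By Lemma 10,
$$v(x_r')\ge N(g)+p\gamma r-1.\tag{10}$$
Since $v(x'_r)\ge0$, the inequality remains true when its right side is divided by $p$. We obtain
$$N(Ug)\ge\frac{N(g)-1}p,\qquad N((Ug)_+)\ge N(g)+(p-1)\gamma-1.\tag{11}$$
The gain $(p-1)\gamma-1$ equals $3,2,1,\frac12$ for $p=2,3,5,7$.

For $i<0$, the constant term of $G\Phi^i$ is divisible by $p^e$. Indeed, it equals the constant term of $U(G\Phi^i)$. This form is integral, involves only indices $r>i$, and has $v(u_{i0})\ge\lceil\gamma-1\rceil=e$. So the claim follows by induction on $-i$. Consequently $g[0]\equiv x_0\pmod{p^e}$ for every integral $g$.

Define
$$\mathcal M=\{g\text{ integral}:N(g)\ge e\},\qquad\mathcal L=\{g:\ g=g_+,\ N(g)\ge-\gamma\}.$$
Elements of $\mathcal L$ are integral. Since $\gamma>e$, an integral form $g$ lies in $\mathcal M$ exactly when
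$$p^e\mid g[0]\quad\text{and}\quad N(g_+)\ge e.\tag{12}$$

**Lemma 11.** *If $g\in\mathcal M$, then $Ug\in\mathcal M$ and $(Ug)_+\in p^{\lambda'(1)}\mathcal L$. Moreover, $U$ maps $p^{\lambda'(d)}\mathcal L$ into $p^{\lambda'(d+1)}\mathcal L$.*

*Proof.* That $Ug\in\mathcal M$ follows from (11) and (12).

Suppose $v(x_r')\ge p\gamma r+y$ for all $r\ge1$. Then $v(x'_r)\ge\lceil p\gamma+y\rceil+\gamma(r-1)$. For $r=1$ this holds because valuations are integers, and for $r\ge2$ because $(p-1)\gamma>1$. So $(Ug)_+\in p^{\lceil p\gamma+y\rceil}\mathcal L$.

For $g\in\mathcal M$, (10) allows $y=e-1$. The resulting exponents are $10,5,2,1$, which are the values of $\lambda'(1)$.

For $g\in\mathcal L$, we have $Ug=(Ug)_+$, and (10) allows $y=-\gamma-1$. The resulting exponents are $3,2,1,1$, which are the values of $\lambda'(d+1)-\lambda'(d)$. ∎

### Proof of Theorem 3(b)

Let $F=f_{k,m}$ and $t_0=\lceil\log_pk\rceil$. Lemma 9 and the first inequality of (11) give
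$$N(U^tF)>-\frac1{p-1}-\frac k{(p^2-1)p^t}\qquad(t\ge0).$$

For $p=3,5,7$, this shows that $N(U^{t_0-1}F)>-\frac78,-\frac{11}{24},-\frac5{16}$ respectively. The second inequality of (11) then gives $N((U^{t_0}F)_+)\ge e$.

For $p=2$ we have $t_0\ge2$ and $N(U^{t_0-2}F)>-\frac73$. The second inequality of (11) and integrality give $N(U^{t_0-1}F)\ge0$. Applying it again gives $N((U^{t_0}F)_+)\ge3=e$.

Since $F[0]=0$, (12) shows that $U^{t_0}F\in\mathcal M$ in all cases.

Put $t=\max\{t_0,v(m)\}$. Then $U^tF\in\mathcal M$, and $U^{t+1}F=O(q)$, so $U^{t+1}F=(U^{t+1}F)_+$. By Lemma 11, $U^{t+d}F\in p^{\lambda'(d)}\mathcal L$. Since $v(n)\ge t+d$, the result follows. ∎

### Proof of Theorem 4

Let $F=f_{2-k,n}$. By Lemma 9, $N(F)\ge\gamma(\ell+1)>e$ if $p\le3$, and $N(F)>0=e$ if $p=5,7$. So $F\in\mathcal M$.

Put $g=U^{v^*(n)+1}F$. The forms $g$ and $Ug$ have no pole at $\infty$, have the same constant term, and lie in $U\mathcal M$. By Lemma 11,
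$$Ug-g=(Ug)_+-g_+\in p^{\lambda'(1)}\mathcal L,$$
and so $U^rg-U^{r-1}g\in p^{\lambda'(r)}\mathcal L$ for all $r\ge1$. Hence the $p$-adic limit $g_\infty=\lim U^rg$ exists, and
$$U^{v^*(n)+d}F\equiv g_\infty\pmod{p^{\lambda'(d)}}.\tag{13}$$

For large $r$, the forms $T^{p^r}g$ are holomorphic on $\Gamma_0(p)$, and they converge $p$-adically to $g$. By (F3), and because $(p-1)\mid12$, the series $g$ is a $p$-adic modular form of weight $2-k$.

The Eisenstein series of weight $2-k$ in (F4) is nonzero and fixed by $U$. By (F4), its constant term is therefore nonzero. Subtract a multiple of it from $g$ to remove the constant term, and apply (F4) again. This gives
$$g_\infty=F[0]\Big(1+\frac2{\zeta^*(k-1)}\sum_{i\ge1}\sigma^*_{1-k}(i)q^i\Big).$$
By (2), $F[0]=-a_k(0,n)$ and $F[m]=-a_k(m,n)$. Since $\sigma^*_{1-k}(pi)=\sigma^*_{1-k}(i)$, the theorem follows from (13). ∎

## 7. Proof of Corollary 5

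Let $\ell=0$. Bol's identity and comparison of principal parts give $\theta^{k-1}f_{2-k,m}=-m^{k-1}f_{k,m}$. By duality,
$$m^{k-1}a_k(m,n)=n^{k-1}a_k(n,m).$$
So the two lines of (1) are equivalent, as are their cases of equality. The first line and its optimality are Theorem 1 with $d=1$, since $\prod_pp^{\varepsilon_{k,p}(1)}=N_k$.

Now let $p\le5$ and $v(m)>v(n)$. In these five weights,
$$\epsilon_{k,p}=\nu(k)+\nu(k-2)<\lambda'(1).$$
We examine the three factors of the main term in Theorem 4.

- We have $a_k(0,n)=A_k\sigma_{k-1}(n)$, where $A_k=240,-504,480,-264,-24$. In each case $v(A_k)=\nu(k)$.
- The number $2/\zeta^*(k-1)$ is the limit of $-2h/B_h$ as $h\to\infty$ with $h\to2-k$ in $\mathbb Z_p\times\mathbb Z/(p-1)$ [S1, §1.6]. Its valuation is $\nu(k-2)$. This follows from (F1) if $(p-1)\mid k-2$. Otherwise $p=5$, and it follows from Kummer's congruence $B_h/h\equiv1/12\pmod5$.
- The number $\sigma^*_{1-k}(m)$ is a unit exactly when $p\nmid\sigma_{k-1}(m)$.

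So the main term has valuation exactly $\epsilon_{k,p}$ if and only if $p\nmid\sigma_{k-1}(m)\sigma_{k-1}(n)$. Theorem 4 with $d=1$ completes the proof. ∎

In particular, $v_2(a_4(4,2^{d+2}))=3d+7$ for all $d\ge1$. So the exponent $3d+7$ in Theorem 3(b) cannot be improved uniformly in $k$.
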